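\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\title[A short proof of static large deviations]{A short proof of the
static large deviations for boundary driven exclusion processes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of Farfan's theorem: in every dimension, the quasi
potential is lower semicontinuous and governs the large deviations of the
steady state of a boundary driven gradient exclusion process. The main
step is to show that a trajectory of duration $n$ and cost $I$ can be
made to start at the stationary profile, with the same endpoint, at an
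extra cost of at most $C(1+I)/n$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A lattice gas placed between reservoirs of unequal densities is the basic
example of a nonequilibrium steady state, and the rate function of its
density fluctuations plays the role of a free energy. Since the invariant
measure is rarely explicit, one tries to read this function off the
dynamics.

For the one dimensional symmetric simple exclusion process, Derrida,
Lebowitz and Speer \cite{DLS} computed the rate function exactly, and
Bertini et al.\ \cite{BDGJL} identified it with the quasi potential of
Freidlin and Wentzell \cite{FW}. Bodineau and Giacomin \cite{BG} then
derived the static principle from the dynamical one, with no use of exact
formulas.

Farfan \cite{F} completed their argument and extended it to processes
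with nonlinear diffusivity in any dimension. The proof in \cite{F} has
two long parts. The first represents the stationary measure through a
Markov chain of returns to a neighborhood of the stationary profile
$\bar\rho$, and estimates the return times. The second shows that the
quasi potential is continuous at $\bar\rho$ in $L^2$ and that long
trajectories of bounded cost pass near $\bar\rho$. It uses contraction,
comparison and positivity properties of the hydrodynamic equation, an
entropy estimate, time reversal, and strong compactness of trajectories.
The later proofs for related particle systems that we know of
\cite{FLT,LV} also follow the scheme of \cite{FW}.

In this article both parts are replaced by one inequality,
Proposition~\ref{cut}. Let $\rho$ be a trajectory on $[0,n]$ with cost
$I$ and any initial profile. An energy estimate bounds
$\int_0^n\|\rho_t-\bar\rho\|_{H^1}^2\,dt$ by $C(1+I)$. On some unit time
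interval, both this integral and the cost are therefore at most
$C(1+I)/n$. We wait at $\bar\rho$ until that interval, pass from
$\bar\rho$ to the moving profile $\rho_t$ by a convex combination during
it, and follow $\rho$ afterwards. The extra cost is at most $C(1+I)/n$.
Since this holds for every initial profile, the static upper bound
follows from the dynamical one at the deterministic time $n$.

The same inequality exhibits the quasi potential as a supremum of lower
semicontinuous functions, and bounds the error made by computing it with
a finite time horizon (Theorem~\ref{lsc}).

Apart from textbook analysis we use two theorems of Farfan, Landim and
Mourragui \cite{FLM}: the hydrostatic limit \eqref{hs} and the dynamical
large deviation principle, Theorem~\ref{dldp}. Both are inputs of
\cite{F} as well. No result proved in \cite{F} is used.

Several of the ideas have earlier sources. Using invariance over a long
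deterministic time, in place of a Markov chain of returns, is the method
of Sowers \cite{So} for stochastic partial differential equations; see
also \cite{CR} and the abstract criteria in \cite{P,BFZ}. Those criteria
take a cheap connection from the equilibrium as a hypothesis. In
\cite{BFZ} it is checked for the Navier--Stokes equation by means of the
time integrability of the $H^1$ norm. Interpolation between $\bar\rho$
and a fixed regular profile, bounded away from $0$ and $1$, appears in
\cite[Lemma 4.7]{F}. Convex combinations of trajectories, together with
the concavity of the mobility, are a usual tool for dynamical lower
bounds \cite{BLM}. The time differences in Lemma~\ref{energy} are a
device of Alt and Luckhaus \cite{AL}. Lemma~\ref{rep} is a standard
representation (cf.\ \cite[Section 4]{FLM}), and the lower bound is
proved as in \cite{BG,F}. What we add is Proposition~\ref{cut}. By
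interpolating towards the trajectory itself, we have no need to
regularize any profile or to keep it away from the densities $0$ and $1$,
where the mobility vanishes.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation and Results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Boundary driven exclusion processes}

Let $d\ge1$ and $\Omega=(-1,1)\times\bb T^{d-1}$, where
$\bb T=\bb R/\bb Z$. The boundary $\Gamma$ consists of the two faces
$\Gamma^\pm=\{\pm1\}\times\bb T^{d-1}$, and we set $\mathbf n_1=\pm1$ on
$\Gamma^\pm$. The parameters of the model are a number $a>-1/2$ and a
$\mc C^2$ function $b:\Gamma\to(0,1)$. The letters $c$ and $C$ denote
positive constants which depend only on $d$, $a$ and $b$, and may change
from line to line.

For $N\ge2$, put
$\Omega_N=\{-N+1,\dots,N-1\}\times(\bb Z/N\bb Z)^{d-1}$ and
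$X_N=\{0,1\}^{\Omega_N}$. Given $\eta\in X_N$, write $\eta^{x,y}$ for
$\eta$ with the values at $x$ and $y$ swapped, and $\eta^x$ for $\eta$
with the value at $x$ flipped. We adopt the convention $\eta(y)=b(y/N)$
when $y_1=\pm N$, and set $b_x=b((x\pm e_1)/N)$ when $x_1=\pm(N-1)$. The
process $\eta_t$ has generator
\begin{align*}
(\mc L_Nf)(\eta)&=N^2\sum_{i=1}^d\ \sum_{x,\,x+e_i\in\Omega_N}
\big\{1+a[\eta(x-e_i)+\eta(x+2e_i)]\big\}
\big[f(\eta^{x,x+e_i})-f(\eta)\big]\\
&\quad+N^2\sum_{|x_1|=N-1}
\big\{\eta(x)(1-b_x)+(1-\eta(x))\,b_x\big\}\big[f(\eta^x)-f(\eta)\big].
\end{align*}
Its law when started from $\eta$ is $\bb P_\eta$. It is irreducible, and
$\mu^N_{ss}$ denotes its stationary measure.

\subsection{Hydrostatics}

Let $\mc M$ be the set of positive measures on $\Omega$ of mass at most
$2$, with the weak topology, which is metrizable. Let $\mc M^0$ consist
of the measures $\rho(u)du$ with $0\le\rho\le1$. The empirical measure
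and its stationary law are
$$
\pi^N(\eta)=N^{-d}\sum_{x\in\Omega_N}\eta(x)\,\delta_{x/N},
\qquad \mc P_N=\mu^N_{ss}\circ(\pi^N)^{-1},
$$
and $\pi^N_t=\pi^N(\eta_t)$. We write $\<\cdot,\cdot\>$ and $\|\cdot\|_2$
for the scalar product and norm of $L^2(\Omega)$, for functions and for
vector fields, and $\|\cdot\|_{1,2}$ for the norm of $H^1(\Omega)$. The
subspace of functions with zero trace on $\Gamma$ is $H^1_0(\Omega)$.
Likewise, a subscript $0$ on a space of smooth functions means that they
vanish on $\Gamma$.

For $r\in[0,1]$ let
$$
\varphi(r)=r(1+ar),\qquad \chi(r)=r(1-r),\qquad
\sigma(r)=2\chi(r)\varphi'(r).
$$
Since $a>-1/2$, we have $c\le\varphi'\le C$ on $[0,1]$.

The stationary profile $\bar\rho$ is the weak solution of
$\Delta\varphi(\bar\rho)=0$ with $\bar\rho=b$ on $\Gamma$. That is,
$h=\varphi(\bar\rho)$ is the harmonic function in $H^1(\Omega)$ with
trace $\varphi(b)$. By Green's formula,
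\begin{equation}\label{green}
\<\varphi(\bar\rho),\Delta g\>
=\int_\Gamma\varphi(b)\,\mathbf n_1\,\partial_{u_1}g\,dS,
\qquad g\in\mc C^2_0(\overline\Omega).
\end{equation}
We shall need the classical bounds
\begin{equation}\label{reg}
c\le\bar\rho\le1-c,\qquad |\nabla\bar\rho|\le C .
\end{equation}
The first is the maximum principle for $h$. For the second, the maximum
principle applied to $h(\cdot+se_j)+h(\cdot-se_j)-2h$ bounds
$\partial_{u_j}^2h$ for $j\ge2$, and then $\Delta h=0$ bounds
$\partial_{u_1}^2h$. Bounds on $h$ and $\partial^2_{u_j}h$ give a bound
on $\partial_{u_j}h$.

Set $\overline\vartheta(du)=\bar\rho(u)du$. The hydrostatic limit
\cite[Theorem 2.1]{FLM} says that
\begin{equation}\label{hs}
\lim_{N\to\infty}\mc P_N(\mc O)=1
\quad\text{for every open set $\mc O\subset\mc M$ containing
$\overline\vartheta$.}
\end{equation}

\subsection{Dynamical and static large deviations}

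Let $T>0$ and $\Omega_T=(0,T)\times\Omega$, and give $D([0,T],\mc M)$ the
Skorohod topology. The map $\pi\mapsto\pi_T$ is continuous, because time
changes fix the endpoint $T$.

We say that $\pi\in D([0,T],\mc M)$ has \emph{finite energy} if
$\pi_t=\rho_t(u)du\in\mc M^0$ for all $t$ and
$\rho\in L^2([0,T],H^1(\Omega))$. (In \cite{F,FLM} the last condition is
written in the equivalent dual form $\mc Q_T(\pi)<\infty$.) For such a
path and for $G\in\mc C^{1,2}_0(\overline{\Omega_T})$, that is, $G$ of
class $\mc C^1$ in time and $\mc C^2$ in space and zero on
$[0,T]\times\Gamma$, put
\begin{align*}
J_G(\pi)&=\<\rho_T,G_T\>-\<\rho_0,G_0\>
-\int_0^T\big\{\<\rho_t,\partial_tG_t\>
+\<\varphi(\rho_t),\Delta G_t\>\big\}\,dt\\
&\quad+\int_0^T\!\!\int_\Gamma\varphi(b)\,\mathbf n_1\,
\partial_{u_1}G_t\,dS\,dt
-\frac12\int_0^T\<\sigma(\rho_t),|\nabla G_t|^2\>\,dt .
\end{align*}
Let $I_T(\pi)=\sup_GJ_G(\pi)$ if $\pi$ has finite energy, and
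$I_T(\pi)=\infty$ if not. For measurable $\gamma:\Omega\to[0,1]$, let
$I_T(\pi|\gamma)$ equal $I_T(\pi)$ if $\pi_0=\gamma(u)du$, and $\infty$
if not. The quasi potential is the least cost of reaching $\vartheta$
from $\overline\vartheta$:
$$
V(\vartheta)=\inf\big\{I_T(\pi|\bar\rho):\ T>0,\
\pi\in D([0,T],\mc M),\ \pi_T=\vartheta\big\}.
$$

We prove the following result, which is Theorem 2.1 of \cite{F}.

\begin{theorem}\label{main}
The functional $V:\mc M\to[0,\infty]$ is lower semicontinuous. If
$\mc C\subset\mc M$ is closed and $\mc O\subset\mc M$ is open, then
$$
\limsup_{N\to\infty}\frac1{N^d}\log\mc P_N(\mc C)\le-\inf_{\mc C}V,
\qquad
\liminf_{N\to\infty}\frac1{N^d}\log\mc P_N(\mc O)\ge-\inf_{\mc O}V .
$$
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Hydrodynamic Equation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

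This section contains one estimate for the hydrodynamic equation with an
additional current $F$,
\begin{equation}\label{pde}
\partial_t\rho=\Delta\varphi(\rho)-\nabla\cdot F\ \text{ in }\Omega,
\qquad \rho=b\ \text{ on }\Gamma .
\end{equation}

\subsection{Weak solutions}

To a path $\rho_t(u)du$ in $D([0,T],\mc M^0)$ we always associate the two
bounded functions
\begin{equation}\label{vw}
v=\rho-\bar\rho,\qquad
w=\varphi(\rho)-\varphi(\bar\rho)=\varphi'(\bar\rho)\,v+av^2 .
\end{equation}
Given $F\in L^2(\Omega_T;\bb R^d)$, we call $(\rho,F)$ a \emph{weak
solution} of \eqref{pde} on $[0,T]$ if
\begin{enumerate}
\item[\textbf{(H1)}] $v\in L^2([0,T],H^1_0(\Omega))$;
\item[\textbf{(H2)}] for all $g\in H^1_0(\Omega)$ and $0\le s\le t\le T$,
$$
\<v_t-v_s,g\>=\int_s^t\<F_r-\nabla w_r,\nabla g\>\,dr .
$$
\end{enumerate}
By \eqref{reg} and \eqref{vw}, (H1) implies that
$w\in L^2([0,T],H^1_0(\Omega))$. The \emph{cost} of the solution on
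$[s,t]$ is
$$
\mc A_{[s,t]}(\rho,F)=\frac12\int_s^t\!\!\int_\Omega
\frac{|F_r|^2}{\sigma(\rho_r)}\,du\,dr ,
$$
where $0/0=0$ and $x/0=\infty$ for $x>0$. The pair $(\bar\rho,0)$ is a
weak solution of zero cost. It is immediate from the definition that weak
solutions can be shifted in time, restricted to subintervals, and
concatenated when their endpoints match.

\subsection{Energy estimate}

The constant in the next lemma depends neither on $T$ nor on the initial
profile.

\begin{lemma}\label{energy}
Every weak solution $(\rho,F)$ on $[0,T]$ satisfies
$$
\int_0^T\|v_t\|_{1,2}^2\,dt\le C\big\{1+\mc A_{[0,T]}(\rho,F)\big\}.
$$
\end{lemma}

\begin{proof}
We test the equation against $w$. Let
$$
\Phi(t)=\int_\Omega\int_{\bar\rho(u)}^{\rho_t(u)}
\big\{\varphi(z)-\varphi(\bar\rho(u))\big\}\,dz\,du .
$$
As $\varphi$ is increasing, $0\le\Phi\le C$ and
$\Phi(t)-\Phi(s)\le\<v_t-v_s,w_t\>$. Take $s=t-\varepsilon$, apply (H2)
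with $g=w_t$, divide by $\varepsilon$ and integrate over
$t\in[\varepsilon,T]$:
$$
\frac1\varepsilon\int_{T-\varepsilon}^T\Phi\,dt
-\frac1\varepsilon\int_0^\varepsilon\Phi\,dt
\le\int_\varepsilon^T\Big\<\frac1\varepsilon\int_{t-\varepsilon}^t
(F_r-\nabla w_r)\,dr,\ \nabla w_t\Big\>\,dt .
$$
The left side is at least $-C$. As $\varepsilon\downarrow0$, the time
averages on the right converge to $F-\nabla w$ in $L^2(\Omega_T)$. Hence
$\int_0^T\|\nabla w_t\|_2^2\,dt\le C+\int_0^T\<F_t,\nabla w_t\>\,dt$. By
Young's inequality, and since $\sigma$ is bounded,
$$
\int_0^T\|\nabla w_t\|_2^2\,dt\le C+\int_0^T\|F_t\|_2^2\,dt
\le C\big\{1+\mc A_{[0,T]}(\rho,F)\big\}.
$$
Finally, $|v|\le C|w|$ and
$\varphi'(\rho)\nabla v=\nabla w-2av\nabla\bar\rho$. With \eqref{reg} and
Poincar\'e's inequality, this gives
$\|v_t\|_{1,2}\le C\|w_t\|_{1,2}\le C\|\nabla w_t\|_2$ for almost every
$t$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
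\section{The Rate Functions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now prove the main inequality and deduce the lower semicontinuity
of~$V$.

\subsection{The functional $I_T$}

The dynamical principle is \cite[Theorem 2.4]{FLM}.\footnote{That paper
announces it in any dimension and sets up its notation for $d\ge2$. Like
\cite{F}, we quote it for all $d\ge1$, with $\bb T^0$ a point. Statement
numbers refer to the arXiv version.}

\begin{theorem}\label{dldp}
Let $T>0$, and let $\eta^N\in X_N$ satisfy
$\pi^N(\eta^N)\to\gamma(u)du\in\mc M^0$. Under $\bb P_{\eta^N}$, the
paths $(\pi^N_t)_{0\le t\le T}$ obey the large deviation principle in
$D([0,T],\mc M)$ with speed $N^d$ and rate function $I_T(\cdot|\gamma)$.
The level sets of $I_T(\cdot|\gamma)$ are compact.
\end{theorem}

The next lemma identifies $I_T$ with the least cost of a current which
produces the path. We include the usual proof.

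\begin{lemma}\label{rep}
{\rm(a)} If $(\rho,F)$ is a weak solution on $[0,T]$ and
$\pi_t=\rho_t(u)du$, then $I_T(\pi)\le\mc A_{[0,T]}(\rho,F)$.

{\rm(b)} If $I_T(\pi)<\infty$ and $\pi_t=\rho_t(u)du$, there is $F$ such
that $(\rho,F)$ is a weak solution and
$\mc A_{[0,T]}(\rho,F)\le I_T(\pi)$.
\end{lemma}

\begin{proof}
In both cases $\pi$ has finite energy. By \eqref{green},
$$
J_G(\pi)=\ell(G)-\frac12\int_0^T\<\sigma(\rho_t),|\nabla G_t|^2\>\,dt,
$$
where
$$
\ell(G)=\<v_T,G_T\>-\<v_0,G_0\>
-\int_0^T\big\{\<v_t,\partial_tG_t\>+\<w_t,\Delta G_t\>\big\}\,dt .
$$

(a) By (H2), $t\mapsto v_t$ is weakly continuous in $L^2(\Omega)$, and
$$
\<v_t,G_t\>-\<v_s,G_s\>=\int_s^t
\big\{\<F_r-\nabla w_r,\nabla G_t\>+\<v_s,\partial_rG_r\>\big\}\,dr .
$$
Sum this over a partition of $[0,T]$ and let the mesh tend to zero. Since
$w_t\in H^1_0(\Omega)$, we have
$\<w_t,\Delta G_t\>=-\<\nabla w_t,\nabla G_t\>$, and the result is
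\begin{equation}\label{ell}
\ell(G)=\int_0^T\<F_t,\nabla G_t\>\,dt,
\qquad G\in\mc C^{1,2}_0(\overline{\Omega_T}).
\end{equation}
Now use
$F\cdot\nabla G-\frac12\sigma|\nabla G|^2\le|F|^2/(2\sigma)$.

(b) Optimizing $J_{\lambda G}(\pi)\le I_T(\pi)$ over $\lambda\in\bb R$
gives
$$
\ell(G)^2\le2I_T(\pi)\,
\big\|\sqrt{\sigma(\rho)}\,\nabla G\big\|^2_{L^2(\Omega_T)} .
$$
By the Riesz theorem, \eqref{ell} holds with $F=\sqrt{\sigma(\rho)}\,f$
for a vector field $f$ such that
$\frac12\|f\|^2_{L^2(\Omega_T)}\le I_T(\pi)$. This is the bound on the
cost, and it remains to check (H1) and (H2).

In \eqref{ell} take $G_r(u)=\psi(r)g(u)$ with
$g\in\mc C^2_0(\overline\Omega)$, and let $\psi$ decrease to the
indicator of $[0,t]$. The right continuity of $\pi$ and Green's formula
yield, for every $t\in[0,T]$,
\begin{equation}\label{loc}
\<v_t-v_0,g\>=\int_0^t\<F_r-\nabla w_r,\nabla g\>\,dr
+\int_0^t\!\!\int_\Gamma w_r\,\mathbf n_1\,\partial_{u_1}g\,dS\,dr .
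\end{equation}
Choose
$g(u)=\varepsilon\,\theta((1\mp u_1)/\varepsilon)\,\phi(u_2,\dots,u_d)$,
where $\phi$ is smooth, $\theta\in\mc C_c^\infty(\bb R)$, $\theta(0)=0$
and $\theta'(0)=1$. For small $\varepsilon$, the function
$\mathbf n_1\partial_{u_1}g$ equals $-\phi$ on $\Gamma^\pm$ and $0$ on
the other face, while $\|g\|_{1,2}\to0$ as $\varepsilon\downarrow0$. So
$\int_0^t\int_{\Gamma^\pm}w_r\,\phi\,dS\,dr=0$ for all $t$ and $\phi$,
and $w_r$ has zero trace for almost every $r$. As $\varphi$ is injective,
so does $v_r$. This is (H1). The last term of \eqref{loc} vanishes, and
(H2) follows by density.
\end{proof}

\begin{proposition}\label{cut}
There is a constant $C_0=C_0(d,a,b)$ with the following property. For
every integer $n\ge1$ and every path $\pi$ with $I_n(\pi)<\infty$, there
is a path $\tilde\pi$ such that $\tilde\pi_0=\overline\vartheta$,
$\tilde\pi_n=\pi_n$ and
$$
I_n(\tilde\pi)\le I_n(\pi)+\frac{C_0}{n}\big\{1+I_n(\pi)\big\}.
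$$
\end{proposition}

\begin{proof}
Let $(\rho,F)$ be given by Lemma~\ref{rep}(b). By Lemma~\ref{energy} and
the pigeonhole principle, there is $k\in\{0,\dots,n-1\}$ such that
\begin{equation}\label{window}
\mc A_{[k,k+1]}(\rho,F)+\int_k^{k+1}\|v_t\|_{1,2}^2\,dt
\le\frac Cn\big\{1+I_n(\pi)\big\}.
\end{equation}
Let $\alpha(t)$ equal $0$ on $[0,k]$, $1-(k+1-t)^2$ on $[k,k+1]$, and $1$
on $[k+1,n]$. This function is Lipschitz, and
$(\alpha')^2=4(1-\alpha)$ on $(k,k+1)$. Define
$$
\tilde\rho_t=(1-\alpha(t))\,\bar\rho+\alpha(t)\,\rho_t,
\qquad\tilde\pi_t=\tilde\rho_t(u)du .
$$
The path $\tilde\pi$ takes values in $\mc M^0$ and has the required
endpoints.

We first find a current for $\tilde\rho$. By \eqref{vw}, the functions
associated to $\tilde\rho$ are
$$
\tilde v=\alpha v,\qquad\tilde w=\alpha w-a\,\alpha(1-\alpha)\,v^2 .
$$
In particular $\tilde\rho$ satisfies (H1). The vector field
$$
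E_t(u)=-e_1\int_{-1}^{u_1}v_t(z,u_2,\dots,u_d)\,dz
$$
satisfies $\|E_t\|_2\le2\|v_t\|_2$, and $\<v_t,g\>=\<E_t,\nabla g\>$ for
$g\in H^1_0(\Omega)$. By (H2), the function $t\mapsto\<\tilde v_t,g\>$ is
absolutely continuous, with derivative
$$
\<\alpha'E+\alpha F-\alpha\nabla w,\nabla g\>
=\<\tilde F-\nabla\tilde w,\nabla g\>,
$$
where
$$
\tilde F=\alpha F+\alpha'E-2a\,\alpha(1-\alpha)\,v\nabla v .
$$
Thus $(\tilde\rho,\tilde F)$ is a weak solution on $[0,n]$.

We now bound its cost. The pair equals $(\bar\rho,0)$ before time $k$,
and $(\rho,F)$ after time $k+1$. In between, the concavity of $\chi$ and
\eqref{reg} give
$$
\sigma(\tilde\rho)\ge c\,\chi(\tilde\rho)
\ge c\big\{\alpha\chi(\rho)+(1-\alpha)\chi(\bar\rho)\big\}
\ge c\big\{\alpha\,\sigma(\rho)+(1-\alpha)\big\}.
$$
Since $|v|\le1$, it follows that for $k<t<k+1$,
\begin{align*}
\frac{|\tilde F|^2}{\sigma(\tilde\rho)}
&\le C\Big\{\frac{\alpha^2|F|^2}{\alpha\,\sigma(\rho)}
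+\frac{(\alpha')^2|E|^2}{1-\alpha}
+\frac{(1-\alpha)^2|\nabla v|^2}{1-\alpha}\Big\}\\
&\le C\Big\{\frac{|F|^2}{\sigma(\rho)}+|E|^2+|\nabla v|^2\Big\}.
\end{align*}
Integrate over $(k,k+1)\times\Omega$ and use \eqref{window}. We obtain
$$
\mc A_{[0,n]}(\tilde\rho,\tilde F)
\le\frac{C_0}n\big\{1+I_n(\pi)\big\}+\mc A_{[k+1,n]}(\rho,F).
$$
The last term is at most $I_n(\pi)$, and Lemma~\ref{rep}(a) ends the
proof.
\end{proof}

\subsection{The static rate function}

For an integer $n\ge1$, consider the least cost of arriving at
$\vartheta$ at time $n$, with a free start and with a start at
$\overline\vartheta$:
$$
U_n(\vartheta)=\inf\{I_n(\pi):\pi_n=\vartheta\},\qquad
V_n(\vartheta)=\inf\{I_n(\pi|\bar\rho):\pi_n=\vartheta\}.
$$

\begin{theorem}\label{lsc}
For every $n\ge1$, the following inequalities hold on $\mc M$:
\begin{equation}\label{sand}
1+U_n\;\le\;1+V\;\le\;1+V_n\;\le\;\Big(1+\frac{C_0}n\Big)(1+U_n).
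\end{equation}
Moreover, $V$ is lower semicontinuous.
\end{theorem}

\begin{proof}
The second inequality holds by definition, and the third is
Proposition~\ref{cut}. For the first, let $I_T(\pi|\bar\rho)<\infty$ and
$\pi_T=\vartheta$. Extend the weak solution of Lemma~\ref{rep}(b) to
negative times by $(\bar\rho,0)$, and keep only the time interval
$[T-n,T]$. Lemma~\ref{rep}(a) gives
$U_n(\vartheta)\le I_T(\pi|\bar\rho)$.

For $q\ge0$,
$$
\{V_n\le q\}=\bigcap_{\varepsilon>0}
\big\{\pi_n:\ I_n(\pi|\bar\rho)\le q+\varepsilon\big\}.
$$
By Theorem~\ref{dldp}, each set on the right is the continuous image of a
compact set. So $V_n$ is lower semicontinuous. By \eqref{sand},
$$
1+V=\sup_{n\ge1}\,\frac{n}{n+C_0}\,(1+V_n),
$$
and $V$ is lower semicontinuous too.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Large Deviations}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

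It remains to prove the two bounds of Theorem~\ref{main}. Both start from
stationarity: for every Borel set $A\subset\mc M$ and every $T>0$,
\begin{equation}\label{stat}
\mc P_N(A)=\sum_{\eta\in X_N}\mu^N_{ss}(\eta)\,
\bb P_\eta\big[\pi^N_T\in A\big].
\end{equation}

\subsection{Lower bound}

Let $\mc O$ be open and $T>0$. By \eqref{hs}, there are balls
$\mc B_N\subset\mc M$ centered at $\overline\vartheta$, with radii
tending to zero, such that $\mc P_N(\mc B_N)\ge1/2$ for large $N$. Let
$\eta^N$ minimize $\bb P_\eta[\pi^N_T\in\mc O]$ among the configurations
with $\pi^N(\eta)\in\mc B_N$. Then
$\pi^N(\eta^N)\to\overline\vartheta$, and \eqref{stat} gives
$\mc P_N(\mc O)\ge\frac12\bb P_{\eta^N}[\pi^N_T\in\mc O]$. The set of
paths with $\pi_T\in\mc O$ is open, so Theorem~\ref{dldp} yields
$$
\liminf_{N\to\infty}\frac1{N^d}\log\mc P_N(\mc O)
\ge-\inf\big\{I_T(\pi|\bar\rho):\ \pi_T\in\mc O\big\}.
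$$
The supremum of the right side over $T>0$ is $-\inf_{\mc O}V$.

\subsection{Upper bound}

Let $\mc C$ be closed and let $n\ge1$ be an integer. Let $\eta^N$
maximize $\bb P_\eta[\pi^N_n\in\mc C]$ over all of $X_N$. By
\eqref{stat},
$$
\mc P_N(\mc C)\le\bb P_{\eta^N}\big[\pi^N_n\in\mc C\big].
$$
Take a subsequence along which $N^{-d}\log\mc P_N(\mc C)$ tends to its
upper limit. Since each site holds at most one particle,
$\pi^N(\eta^N)$ converges along a further subsequence to some
$\gamma(u)du\in\mc M^0$. Theorem~\ref{dldp} applies along this
subsequence: for the remaining values of $N$, use any configurations
whose empirical measures converge to $\gamma(u)du$. The set of paths with
$\pi_n\in\mc C$ is closed. Therefore, by \eqref{sand},
\begin{align*}
\limsup_{N\to\infty}\frac1{N^d}\log\mc P_N(\mc C)
&\le-\inf\big\{I_n(\pi|\gamma):\ \pi_n\in\mc C\big\}\\
&\le-\inf_{\mc C}U_n
\;\le\;1-\frac n{n+C_0}\Big(1+\inf_{\mc C}V\Big).
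\end{align*}
As $n\to\infty$ the right side tends to $-\inf_{\mc C}V$, whether or not
this infimum is finite. Theorem~\ref{main} is proved. \qed

\begin{thebibliography}{99}

\bibitem{AL} H. W. Alt, S. Luckhaus,
\emph{Quasilinear elliptic-parabolic differential equations},
Math. Z. \textbf{183} (1983), 311--341.

\bibitem{BFZ} R. Bai, C. Feng, H. Zhao,
\emph{Variational exponential estimates and stationary large deviations
for SPDEs}, arXiv:2611.05830 (2026).

\bibitem{BDGJL} L. Bertini, A. De Sole, D. Gabrielli, G. Jona-Lasinio,
C. Landim,
\emph{Large deviations for the boundary driven symmetric simple exclusion
process}, Math. Phys. Anal. Geom. \textbf{6} (2003), 231--267.

\bibitem{BLM} L. Bertini, C. Landim, M. Mourragui,
\emph{Dynamical large deviations for the boundary driven weakly
asymmetric exclusion process},
Ann. Probab. \textbf{37} (2009), 2357--2403.

\bibitem{BG} T. Bodineau, G. Giacomin,
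\emph{From dynamic to static large deviations in boundary driven
exclusion particle systems},
Stochastic Process. Appl. \textbf{110} (2004), 67--81.

\bibitem{CR} S. Cerrai, M. R\"ockner,
\emph{Large deviations for invariant measures of stochastic
reaction-diffusion systems with multiplicative noise and non-Lipschitz
reaction term},
Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{41} (2005), 69--105.

\bibitem{DLS} B. Derrida, J. L. Lebowitz, E. R. Speer,
\emph{Large deviation of the density profile in the steady state of the
open symmetric simple exclusion process},
J. Stat. Phys. \textbf{107} (2002), 599--634.

\bibitem{F} J. Farfan,
\emph{Static large deviations of boundary driven exclusion processes},
arXiv:0908.1798 (2009).

\bibitem{FLM} J. Farfan, C. Landim, M. Mourragui,
\emph{Hydrostatics and dynamical large deviations of boundary driven
gradient symmetric exclusion processes},
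Stochastic Process. Appl. \textbf{121} (2011), 725--758; arXiv:0903.5526.

\bibitem{FLT} J. Farf\'an, C. Landim, K. Tsunoda,
\emph{Static large deviations for a reaction-diffusion model},
Probab. Theory Related Fields \textbf{174} (2019), 49--101.

\bibitem{FW} M. I. Freidlin, A. D. Wentzell,
\emph{Random perturbations of dynamical systems}, 2nd ed.,
Springer, New York, 1998.

\bibitem{LV} C. Landim, S. Velasco,
\emph{Dynamic and static large deviations of a one dimensional SSEP in
weak contact with reservoirs}, arXiv:2308.10895 (2023).

\bibitem{P} A. A. Puhalskii,
\emph{Large deviation limits of invariant measures},
arXiv:2006.16456 (2020).

\bibitem{So} R. Sowers,
\emph{Large deviations for the invariant measure of a reaction-diffusion
equation with non-Gaussian perturbations},
Probab. Theory Related Fields \textbf{92} (1992), 393--421.

\end{thebibliography}

\end{document}
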